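\documentclass{amsart}

\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Stacked normal discs]{Stacked normal discs and the number of edges needed to unknot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hass and Lagarias, and later Suh, showed that an unknot in the 1-skeleton of an orientable $3$-manifold with $t$ tetrahedra can be untangled by exponentially many elementary moves. Their arguments allow the intermediate polygons to be exponentially long. We prove that $O(t^2)$ edges always suffice, although the exponential number of moves cannot be avoided, even in the $3$-sphere. The proof applies Brouwer's theory of plane homeomorphisms to the map taking each sheet of a least weight normal disc to the next parallel sheet. It also shows that an $n$-crossing unknot diagram with a spanning disc of weight $W$ can be untangled through diagrams with $O(n\log^2(nW))$ crossings.
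\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be an unknot in the 1-skeleton of a compact orientable 3-manifold $M$ with $t$ tetrahedra. J. Hass and J. Lagarias proved that $2^{10^7t}$ elementary moves, each made inside a tetrahedron, suffice to turn $K$ into a triangle \cite{HL}. C.-H. Suh simplified their proof and lowered the bound to $2^{120t+14}$ \cite{Suh}.

An untangling has two costs: the number of moves, and the size the knot reaches along the way. For diagrams in the plane both are now known to be polynomial. I. Dynnikov showed that quadratically many crossings suffice \cite{Dy}. M. Lackenby bounded the number of Reidemeister moves by $(236n)^{11}$ \cite{L15}, and has since found a polynomial bound for each link type \cite{L26}. These proofs rest on arc presentations in the standard 3-sphere. They do not apply when the knot must travel through a prescribed triangulation, or around fixed obstacles. There the only general method has been to push $K$ across a spanning disc, and such discs can be exponentially large \cite{HST}. As far as we know, no subexponential bound on either cost was known in this setting.

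We show that the two costs behave differently. \emph{The knot $K$ can always be untangled through polygons with $O(t^2)$ edges} (Theorem~\ref{thm:main}), whatever the topology of $M$. The number of moves, on the other hand, can be forced to be exponential even when $M$ is the 3-sphere (Theorem~\ref{thm:lower}). The second statement is a short linking number argument, and the phenomenon is familiar from the Chinese rings puzzle \cite{PS}. The first is our main result. Informally, a loop of rope which can be freed from a rigid frame may take exponentially long to free, but the rope need only have polynomial length.

The theorem also has a consequence for ordinary diagrams. If an unknot diagram has $n$ crossings and a spanning disc of weight $W$, then $O(n\log^2(nW))$ crossings suffice to untangle it (Theorem~\ref{thm:crossings}). This is nearly linear when $W$ is polynomial, and it is below Dynnikov's bound whenever $\log W=o(\sqrt n)$.

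The idea is to push $K$ across a least weight normal disc $D$ in a carefully chosen order. The pieces of $D$ lie in $O(t)$ stacks of parallel sheets, and moving up one sheet defines a partial homeomorphism $f$ of the two sides of $D$. If a subdisc takes at least $r$ steps of $f$ to return to itself, then it contains at most one of any $r$ consecutive sheets of a stack. So we can afford to cut it along a few times $r$ further layers. This doubles the return time unless the subdisc spirals. In a spiral, a power of $f$ behaves like a translation of the plane, and Brouwer theory supplies a short cross-section. Logarithmically many cuts reduce $D$ to single pieces.

The closest precedent is Lackenby's construction of a short core curve in a triangulated solid torus \cite{L14}, which applies the Brouwer fixed point theorem to a meridian disc and its parallelity bundle. Agol, Hass and Thurston studied large normal surfaces through partial isometries \cite{AHT}. The exchange of subdiscs along an annulus goes back to Jaco and Oertel and to Jaco and Tollefson \cite{JO,JT}. From surface dynamics we take Franks' lemma \cite{Fr} and the maximal free brick decompositions of Sauzet and Le Calvez \cite{Sa,LC}. Shellings whose cost is logarithmic in the area appear in the work of Gersten and Riley on filling length \cite{GR}.

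Section~\ref{sec:stacked} defines stacked surfaces, which isolate the two-dimensional part of the problem. Section~\ref{sec:spiral} treats spirals, and Section~\ref{sec:shelling} proves that stacked surfaces have thin shellings. Section~\ref{sec:disc} shows that a suitable least weight disc is stacked. The bounds on edges, moves and crossings are derived in Section~\ref{sec:bound}.

\section{Stacked surfaces and their cuts}\label{sec:stacked}

\begin{conv}
Triangulations are simplicial and embeddings are piecewise-linear. The constants implied by $O(\cdot)$ are absolute.
\end{conv}

\subsection{Tilings and stacks}
A \emph{tiling} of a compact surface is a regular cell decomposition in which each vertex lies on at most three 2-cells, and on at most two if it is on the boundary. The 2-cells are \emph{tiles} and the 1-cells are \emph{sides}. Tiles which meet share a side, and every union of tiles is a subsurface.

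\begin{defn}\label{defn:stacked}
Let $\Sigma$ be a tiled, oriented, finite disjoint union of discs, whose tiles are partitioned into linearly ordered sets called \emph{stacks}. Write $\tau(x)$ for the number of tiles above $x$ in its stack, and call $x$ a \emph{top tile} if $\tau(x)=0$. Let $\Sigma_h$ be the union of the tiles with $\tau\geq h$. We call $\Sigma$ a \emph{stacked surface} if
\begin{enumerate}
\item distinct tiles of a stack are disjoint;
\item there is an orientation-preserving embedding $f\colon\Sigma_1\to\Sigma$ carrying each tile of $\Sigma_1$ onto the next tile of its stack;
\item every component of $\Sigma_1$ is a disc.
\end{enumerate}
\end{defn}

A component of $\Sigma_h$ is an \emph{$h$-block}. Two blocks which meet are nested. For $i\leq h$, the map $f^i$ embeds $\Sigma_h$ in $\Sigma_{h-i}$.

\begin{lem}\label{lem:blocks}
Every block is a disc.
\end{lem}

\begin{proof}
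This holds for $0$-blocks; assume it for $h$-blocks. A simple closed curve $\gamma$ in the interior of $\Sigma_{h+1}$ bounds a disc $F\subset\Sigma_1$, by (3). Then $f(F)$ is the unique disc in $\Sigma$ bounded by $f(\gamma)\subset\Sigma_h$. Hence $f(F)\subset\Sigma_h$, and so $F\subset\Sigma_{h+1}$.
\end{proof}

\begin{defn}
An integer $q\geq1$ is a \emph{return time} of a union of tiles $Z$ if some tile $x\subset Z$ has $\tau(x)\geq q$ and $f^q(x)\cap Z\neq\emptyset$.
\end{defn}

A return time of $Z$ is also a return time of any larger union of tiles. By (1), a single tile has no return times.

\subsection{Cuts and shellings}
A \emph{region} is a union of tiles which is a disc, and $|E|$ denotes the number of tiles of a region $E$. The \emph{multiplicity} $m(S)$ of a set of tiles $S$ is the largest number of its members in one stack.

\begin{defn}
A \emph{cut} of a region $E$ is a set $S$ of its tiles such that every component of the union of the remaining tiles is a region. These components are the \emph{pieces} of the cut. The \emph{depth} of $E$ is defined recursively by
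\[ d(E)=\min_S\Bigl(m(S)+\max_{E'}d(E')\Bigr), \]
where $S$ runs over the nonempty cuts, $E'$ runs over the pieces of $S$, and an empty maximum is $0$.
\end{defn}

If $E\subset T$ are regions, a cut of $T$ restricts to a cut of $E$. Indeed, a simple closed curve lying in two regions bounds a disc lying in both.

The next lemma is the classical shellability of discs.

\begin{lem}\label{lem:extend}
Let a disc be divided into finitely many polygonal discs. If the union $U$ of some but not all of these parts is a disc, then one more part can be added to $U$ so that the union is still a disc.
\end{lem}

\begin{proof}
Take a part $F$ outside $U$ sharing an arc with $U$. If $U\cup F$ is not a disc, it encloses a disc $H$ bounded by an arc of $\partial U$ and an arc of $\partial F$. Replace $F$ by a part in $H$ sharing an arc with $U$. Since $U\cup H$ is a disc, whatever is enclosed now is a proper subset of $H$. So the process stops.
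\end{proof}

\begin{lem}\label{lem:depth}
Let $E$ be a region. Let $U$ be empty, or a region having no tile in common with $E$ such that $U\cup E$ is a region. Then the tiles of $E$ can be listed as $x_1,x_2,\dots$ so that for every $k$:
\begin{enumerate}
\item $U\cup x_1\cup\dots\cup x_k$ is a region;
\item some set of tiles $Z_k$ with $m(Z_k)\leq d(E)$ contains $x_i$ or $x_j$ whenever $i\leq k<j$ and $x_i$ meets $x_j$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $|E|$. Take a cut $S$ realizing $d(E)$. By Lemma~\ref{lem:extend}, the tiles of $S$ and the pieces of $S$ can be added to $U$ one at a time, so that the union is always a region. Expand each piece into a list of tiles by the inductive hypothesis. At step $k$, at most one piece is partly listed. Let $Z_k$ consist of $S$ and the set supplied by that piece, if there is one. Two tiles outside $S$ which meet lie in the same piece, so (2) holds.
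\end{proof}

\section{Cutting a spiral}\label{sec:spiral}
We think of an $h$-block with a return time much smaller than $h$ as part of a spiral. To find a short cross-section of it, we use one result from dynamics.

\begin{thm}[{Franks \cite[Proposition 1.3]{Fr}}]\label{thm:franks}
Let $G$ be an orientation-preserving homeomorphism of the plane. Suppose there are pairwise disjoint open discs $U_i$, indexed cyclically by a finite set, with $G(U_i)\cap U_i=\emptyset$ and $G(U_i)\cap U_{i+1}\neq\emptyset$ for all $i$. Then $G$ has a fixed point.
\end{thm}

We need a version for closed sets and partially defined maps. The passage to closed sets is due to Guillou and Le Roux \cite{LR}; we include the argument.

\begin{lem}\label{lem:acyclic}
Let $T\subset T^*$ be regions, and let $g\colon T^*\to\Sigma$ be an orientation-preserving embedding without fixed points such that $g(T)\subset T^*$. Divide $T$ into connected unions of tiles, called \emph{bricks}, each disjoint from its image under $g$. Write $b\to b'$ if $g(b)\cap b'\neq\emptyset$. Then the relation $\to$ on bricks has no cycles.
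\end{lem}

\begin{proof}
Take a shortest cycle $b_1\to\dots\to b_p\to b_1$, and points $z_i\in b_i$ with $g(z_i)\in b_{i+1}$. Join $g(z_{i-1})$ to $z_i$ by an arc $\alpha_i$ through the interior of $b_i$, allowing $\alpha_i$ to be a point. For $j\neq i$, neither end of $\alpha_i$ lies in $b_j$, since $b_j\to b_{i+1}$ or $b_{i-1}\to b_j$ would give a shorter cycle. So the arcs $\alpha_i$ are pairwise disjoint.

Embed the component of $\Sigma$ containing $T^*$ in $S^2$, and extend $g$ to an orientation-preserving homeomorphism of $S^2$. Its fixed set is nonempty and misses $T^*$. Let $O$ be the complementary component of the fixed set containing $T^*$. It is invariant because $g(T)\subset T^*$, and its universal cover is a plane. Lift $T\subset T^*$ to discs $\widetilde T\subset\widetilde T^*$ in this plane. Since $T$ is connected, the homeomorphism of $O$ has a lift $G$ with $G(\widetilde T)\subset\widetilde T^*$. This lift has no fixed points. But thin open disc neighborhoods of the lifts of the $\alpha_i$ to $\widetilde T$ satisfy the hypotheses of Theorem~\ref{thm:franks}, a contradiction.
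\end{proof}

\begin{lem}[Cross-section of a spiral]\label{lem:spiral}
Let $T$ be an $h$-block with least return time $q$, where $2q\leq h$, and let $E\subset T$ be a region. Then $T$ has a cut of multiplicity at most $2$, each of whose pieces either contains at most half the tiles of $E$, or is a block for which $q$ is not a return time.
\end{lem}

\begin{proof}
Put $g=f^q$, and call a union of tiles $Z\subset T$ \emph{free} if $g(Z)\cap Z=\emptyset$. Call a tile of $T$ \emph{marked} if it lies in no free block contained in $T$. Since blocks which meet are nested, each component of the union of the unmarked tiles is a free block.

\smallskip
\emph{Step 1: if $x$ and $f^a(x)$ are marked, with $a>0$, then $a=jq$ for some $j$, and the tiles $x,g(x),\dots,g^j(x)$ all lie in $T$.}

Let $j=\lfloor a/q\rfloor$. Since $f^a(x)\subset\Sigma_h$, the tile $x$ lies in an $(h+a)$-block $T'\subset T$. This block is not free, as $x$ is marked. So $T',g(T'),\dots,g^j(T')$ are connected subsets of $\Sigma_h$, each meeting the next, and all of them lie in $T$. Now $g^j(x)$ and $f^a(x)$ both lie in $T$, and $a-jq<q$. The minimality of $q$ forces $a=jq$.

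\smallskip
\emph{Step 2: ordering the bricks.}

Divide $T$ into its marked tiles and its maximal free blocks. All of these are free. Keep merging two parts which meet, as long as their union is free, and call the final parts bricks. If two bricks $b,b'$ meet, then $b\to b'$ or $b'\to b$.

Let $T^*$ be the $(h-q)$-block containing $T$. The map $g$ is defined on $T^*$ because $h-q\geq q$, and it has no fixed points by Definition~\ref{defn:stacked}(1). The connected set $g(T)\subset\Sigma_{h-q}$ meets $T$, so it lies in $T^*$. By Lemma~\ref{lem:acyclic}, we can number the bricks so that the number strictly increases along $\to$.

For a tile $x\subset T$, let $\nu(x)$ be the number of its brick. Let $\nu^-(x)$ and $\nu^+(x)$ be the least and greatest values of $\nu$ on the tiles of $T$ meeting $x$, including $x$ itself. If $x$ and $g(x)$ both lie in $T$, then
\begin{equation}\label{eq:order}
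\nu^+(x)<\nu(g(x)) \qquad\text{and}\qquad \nu(x)<\nu^-(g(x)).
\end{equation}
For the first inequality, note that if $y$ meets $x$ then $g(y)$ meets $g(x)$. The second is immediate from the definition of $\to$.

\smallskip
\emph{Step 3: a brick $b$ disjoint from $\partial T$ has a neighbor with a larger number and a neighbor with a smaller number.}

Suppose all its neighbors have smaller numbers, and let $b'$ be the one with the largest. Then $b'\to b$. So $g(b')$ meets $b$, and it is not contained in $b$ because it also meets $g(b)$. Being connected, it contains a tile of some neighbor $b''$ of $b$. Then $b'\to b''$, against the choice of $b'$.

Suppose instead that all neighbors have larger numbers, and let $b'$ be the one with the smallest. Then $b'$ meets $g(b)$, and it is not contained in $g(b)$ because it also meets $b$. So it contains a tile which meets $g(b)$ without lying in it. As $b$ is in the interior of $T$, that tile is the image of a tile of some neighbor $b''$ of $b$. Then $b''\to b'$, again a contradiction.

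\smallskip
\emph{Step 4: the cut.}

Choose $k$ so that at most half the tiles of $E$ have $\nu<k$ and at most half have $\nu>k$. Let $S$ be the set of marked tiles $x$ with $\nu^-(x)\leq k\leq\nu^+(x)$. If $S$ had three tiles in one stack, Step 1 would write the outer two as $x$ and $g^j(x)$ with $j\geq2$. Then \eqref{eq:order} would give
\[ k\leq\nu^+(x)<\nu(g(x))\leq\nu(g^{j-1}(x))<\nu^-(g^j(x))\leq k. \]
Hence $m(S)\leq2$.

Let $P$ be a component of the union of the tiles of $T$ outside $S$, and consider two tiles of $P$ which meet. If both are unmarked, they lie in the same brick. If one is marked, then both have $\nu<k$ or both have $\nu>k$. So the sign of $\nu-k$ is constant on $P$. If it is zero, $P$ has no marked tiles and is a free block. Otherwise $P$ contains at most half the tiles of $E$, and it remains to see that $P$ is a disc.

Say $\nu<k$ on $P$; the other case is symmetric. If $P$ is not a disc, an inner boundary circle of $P$ bounds a region $H$ in the interior of $T$. A tile of $H$ meeting $P$ belongs to $S$, so some tile of $H$ has $\nu\geq k$. Let $b$ be the brick with the largest number among those with a tile in $H$. It has no tile in $P$, so it lies in $H$. Each of its neighbors has a tile in $H\cup P$, and therefore has a smaller number. This contradicts Step 3.
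\end{proof}

\section{Shelling a stacked surface}\label{sec:shelling}
We alternate the cuts of Lemma~\ref{lem:spiral} with cuts along consecutive layers.

\begin{lem}\label{lem:layers}
Let $T$ be an $h$-block with no return time less than $r$. The tiles of $T$ with $\tau<h+4r$ form a cut of multiplicity at most $4$. Each piece is an $(h+4r)$-block with at most one return time less than $2r$.
\end{lem}

\begin{proof}
Two tiles of $T$ in one stack are at least $r$ places apart, which bounds the multiplicity. The pieces are $(h+4r)$-blocks, so they are regions by Lemma~\ref{lem:blocks}. Suppose a piece $T'$ has return times $r\leq q<q'<2r$. Then $f^q(T')$ and $f^{q'}(T')$ are connected subsets of $\Sigma_h$ meeting $T'$, so both lie in $T$. This makes $q'-q<r$ a return time of $T$, a contradiction.
\end{proof}

\begin{thm}[Thin shelling]\label{thm:shelling}
Let $\Sigma$ be a stacked surface with $N$ tiles. The tiles of any component can be listed as $x_1,x_2,\dots$ so that each $Y_k=x_1\cup\dots\cup x_k$ is a disc, and $\partial Y_k\setminus\partial\Sigma$ is covered by a set of tiles of multiplicity at most $8\log_2N+7$.
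\end{thm}

\begin{proof}
Let $\ell=\lceil\log_2N\rceil$. We show, by downward induction on $j\leq\ell$, that
\[ d(E)\leq 6(\ell-j)+2\log_2|E|+1 \]
for every region $E$ lying in a block with no return time less than $2^j$. The theorem follows from the case $j=0$ and Lemma~\ref{lem:depth}.

When $j=\ell$, no two tiles of $E$ are in one stack, so $d(E)=1$. Let $j<\ell$, and apply Lemma~\ref{lem:layers} with $r=2^j$. Since that cut has multiplicity at most $4$, it is enough to prove
\begin{equation}\label{eq:inner}
d(E)\leq 6(\ell-j-1)+2\log_2|E|+3
\end{equation}
for every region $E$ in one of its pieces $T'$. If $T'$ has no return time less than $2r$, this follows from the case $j+1$.

Otherwise $T'$ has exactly one such return time $q$. Since $2q\leq4r$, Lemma~\ref{lem:spiral} applies to $T'$. It gives a cut of $E$ of multiplicity at most $2$. Each piece has at most $|E|/2$ tiles, or lies in a block with no return time less than $2r$. We bound the depth of the first kind by induction on $|E|$ in \eqref{eq:inner}, and that of the second kind by the case $j+1$. In both cases the depth is at most $6(\ell-j-1)+2\log_2|E|+1$. Adding $2$ proves \eqref{eq:inner}.
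\end{proof}

\section{Existence of a stacked unknotting disc}\label{sec:disc}
Let $X$ be a compact oriented 3-manifold triangulated with $s$ tetrahedra. We do not assume that $X$ is irreducible. Call a simple closed normal curve $\lambda\subset\partial X$ \emph{coherent} if it crosses each edge always in the same direction, and let $|\lambda|$ be its total number of edge crossings. Fix a coherent $\lambda$ which bounds a disc in $X$. A \emph{spanning disc} is a properly embedded disc in general position whose boundary is normally isotopic to $\lambda$.

For a surface $F$, let $w(F)$ be the vector counting its intersections with each edge. The sum of the coordinates is the \emph{weight} of $F$. We order vectors first by their sum and then lexicographically. This is a total order compatible with addition.

The usual normalization procedure has two kinds of step. One compresses the disc and discards a sphere. The other pushes the disc across an edge to cancel two intersections of opposite sign. By coherence, the second never involves a boundary edge; compare \cite[Proposition 2.1]{L14}. So any spanning disc can be made normal without increasing any coordinate of $w$. Moreover, the weight drops if the disc meets a face in an arc with both ends on one edge. Let $D$ be a normal spanning disc for which $w(D)$ is least. It then minimizes $w$ among all spanning discs.

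Surround each edge of $X$ by a thin tube. The components of the intersection of $D$ with the tubes are \emph{vertex tiles}. Each contains one \emph{vertex} of $D$, that is, one point of the 1-skeleton. What remains of a normal triangle or quadrilateral is a \emph{polygon tile}. This is a tiling of $D$. Two polygon tiles meet along the middle part of a normal arc, and a polygon tile meets a vertex tile along a \emph{corner side}. The vertex tiles on one edge form a linearly arranged \emph{family}, as do the polygon tiles of one normal type. There are at most $6s+5s=11s$ families.

Cut $X$ open along $D$, and let $\Sigma=D_+\sqcup D_-$ be the two copies of $D$, with the boundary orientation. A tile of $\Sigma$ is a tile of $D$ with a choice of side, so it faces in one of the two directions along its family. The tiles from one family facing in one direction form a stack, ordered in that direction. Each family thus gives two stacks, and Definition~\ref{defn:stacked}(1) holds.

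A tile of $\Sigma$ which is not a top tile faces the next tile of its family across a product region. If two such tiles share a side, their product regions share the rectangle between that side and the next parallel side. So the product regions form an $I$-bundle, the parallelity bundle of \cite{L14}, whose horizontal boundary is $\Sigma_1$. Exchanging the ends of each fiber gives an involution $\iota$ of $\Sigma_1$, which reverses orientation and has no fixed points. Let $f$ be $\iota$ followed by the exchange of $D_+$ and $D_-$. Then $f$ satisfies Definition~\ref{defn:stacked}(2).

\begin{thm}\label{thm:stacked}
The surface $\Sigma$ is a stacked surface.
\end{thm}

\begin{proof}
Suppose some component of $\Sigma_1$ is not a disc. Let $c$ be one of its inner boundary circles, and push $c$ slightly into $\Sigma_1$ to get a curve $\gamma$. The disc $F\subset\Sigma$ bounded by $\gamma$ contains a top tile. We have $\iota(c)\neq c$, since otherwise $\iota$ would reverse the orientation of $c$ and fix a point. So $\gamma'=\iota(\gamma)$ is disjoint from $\gamma$, and the fibers joining them form an embedded annulus $R$ which misses the 1-skeleton. Let $F'\subset\Sigma$ be the disc bounded by $\gamma'$. Note that $\gamma\cup\gamma'$ misses every top tile.

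\smallskip
\emph{Case 1: $F$ and $F'$ are nested.}

Let $A$ be the annulus between $\gamma$ and $\gamma'$. Replacing $A$ by $R$ gives a spanning disc $D'$ with $w(D')=w(D)-w(A)$. So $A$ contains no vertex.

The middle parts of normal arcs are pairwise disjoint, so $c$ includes a corner side. If a polygon tile lies in $\Sigma_1$, so do the vertex tiles at its corners. Hence $\gamma$ passes through a vertex tile of $\Sigma_1$, with vertex $u$ say. Both $u$ and $\iota(u)$ lie in the same copy of $D$, so they are intersections of opposite sign, and their edge is interior.

Join $u$ to $\gamma\cup\gamma'$ by an arc $\rho$ in its tile which meets these curves only at its end. Since $u$ and $\iota(u)$ are not in $A$, both $\rho$ and $\iota(\rho)$ lie in $D'$. The fibers over $\rho$ form a bigon between $D'$ and the edge through $u$. Pushing $D'$ across it lowers the weight by two, a contradiction.

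\smallskip
\emph{Case 2: $F$ and $F'$ are disjoint.}

Say $F\subset D_+$. Push $(D_+\setminus F)\cup R\cup F'$ off $\Sigma$ into the cut-open manifold, moving $F'$ a little further than the rest. The result is a spanning disc $D'$ disjoint from $D$, with
\[ w(D')=w(D)-w(F)+w(F'). \]
Thus $w(F')\geq w(F)$. Exchanging the roles of $F$ and $F'$ gives the reverse inequality, so $w(D')=w(D)$.

It follows that all arcs of $D'$ in faces are normal. Disjoint normal arcs in a face are determined by their endpoints. So the arcs of $D\cup D'$ form the same graph as the arcs of two parallel copies of $D$. That graph has two components, and the arcs of $D$ form one of them. Hence the points of $D'$ on the edges are placed, relative to those of $D$, as for a push-off of $D_+$ or as for a push-off of $D_-$. By coherence these two patterns differ on any edge met by $\lambda$, and there $D'$ follows $D_+$. So the pattern is that of $D_+$ throughout.

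Now count the points of $D'$ on one of the segments into which $D$ divides the edges. Comparing the construction of $D'$ with a push-off of $D_+$, we find that the segment has as many ends in $F$ as in $F'$. Consequently no top vertex tile meets $F\cup F'$, and
\begin{equation}\label{eq:swap}
z\in F\iff\iota(z)\in F'
\end{equation}
for every vertex $z\in\Sigma_1$. Since $\iota(\gamma)=\gamma'$, the equivalence \eqref{eq:swap} extends to all points of the vertex tiles in $\Sigma_1$.

So $F$ contains a top polygon tile. Some normal arc of this polygon faces a complementary component $Q$ of $D$ in a face which is not a rectangle between parallel arcs. Indeed, otherwise the next arcs would bound a parallel polygon. View the normal arcs in $\partial Q$ as arcs of $\Sigma$. Their middle parts all lie on top tiles, and so miss $\gamma\cup\gamma'$.

Suppose the middle part of one of them lies in $F$. Then the vertex tiles at its ends meet $F$, so they are not top tiles. By \eqref{eq:swap}, the middle part of the next arc around $\partial Q$ lies in $F'$. The same holds with $F$ and $F'$ exchanged. Traveling around $\partial Q$, we therefore meet no vertex of $X$ and an even number of normal arcs. But a component containing no vertex of $X$, if it is not a rectangle, is bounded by exactly three normal arcs. This contradiction finishes the proof.
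\end{proof}

The theorem also bounds the size of $D$, by the determinant estimate of \cite{HLP}.

\begin{lem}\label{lem:size}
The number $N$ of tiles of $\Sigma$ is at most $88s\,2^{22s}|\lambda|$.
\end{lem}

\begin{proof}
The map $f$ moves each cell of $\Sigma_1$ one place along a row of parallel cells, so no cell is periodic. Hence the cellular chain map $1-f\colon C_*(\Sigma_1)\to C_*(\Sigma)$ is injective. Let $B_*$ be its cokernel. As $H_2(\Sigma)=0$ and $H_1(\Sigma_1)=0$, the boundary map $\partial\colon B_2\to B_1$ is injective.

The columns of its matrix are indexed by the stacks, of which there are at most $22s$. The rows are indexed by the orbits of sides. The sides in one orbit are parallel and lie on tiles of at most four stacks, so a row has at most four nonzero entries, each $\pm1$. The vector $v$ of stack sizes is the image of the fundamental chain of $\Sigma$. Since $\partial\Sigma$ has $4|\lambda|$ sides, $\|\partial v\|_1\leq4|\lambda|$. Cramer's rule and Hadamard's inequality, applied to a maximal nonsingular submatrix, bound each coordinate of $v$ by $4|\lambda|\,2^{22s}$.
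\end{proof}

\section{A bound on the number of edges needed to unknot}\label{sec:bound}
A \emph{polygon} in $M$ is a simple closed curve made of straight edges, each lying in a tetrahedron. An \emph{elementary move} takes place in one tetrahedron. It either inserts or deletes a vertex in a straight segment, or trades one side of a triangle for the other two, or the reverse. The triangle must be otherwise disjoint from the polygon.

Let $K$ be an unknot in the 1-skeleton of $M$, disjoint from $\partial M$. One difficulty remains: the boundary of a spanning disc may wind exponentially many times around $K$. As in \cite{HL}, we gather the winding in one place. As in \cite{Suh}, we extend the disc to $K$ itself, so that the moving polygon can run straight along $K$ where the boundary spirals.

Subdivide $M$ barycentrically, so that each simplex meets $K$ in at most a vertex or an edge. Let $\phi\colon M\to[0,1]$ be the simplicial map which is $0$ on the vertices of $K$ and $1$ on all others. Then $V=\phi^{-1}[0,\frac12]$ is a regular neighborhood of $K$. The exterior $X=\phi^{-1}[\frac12,1]$ is a union of tetrahedra and prisms. Triangulate it without new vertices, using $s\leq72t$ tetrahedra. Some longitude of $V$ bounds a disc in $X$. Let $W$ be the least weight of such a disc.

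Each $p\in\partial V$ is the midpoint of a unique segment from a point $\pi(p)\in K$ to $\phi^{-1}(1)$. We call $[p,\pi(p)]$ a \emph{ruling}. Over an edge $e$ of $K$ lies an annulus $A_e\cong e\times\operatorname{lk}(e)$ in $\partial V$, on which $\pi$ is the projection to $e$. All vertices of $A_e$ are on its boundary.

We choose a longitude $\lambda$ as follows. Let edges $e,e'$ of $K$ meet at $v$. In the link of $v$, take a shortest chain of triangles from the star of the other end of $e$ to the star of the other end of $e'$. It gives a normal arc in $\pi^{-1}(v)$ from $A_e$ to $A_{e'}$, possibly a single point, which meets each edge at most once. Join these arcs by normal arcs which spiral across the annuli $A_e$ in a constant direction, with $\pi$ strictly monotone. On every annulus but one, $A_{e_0}$, make at most one turn. By varying the number $a\in\mathbb Z$ of turns on $A_{e_0}$ we get curves $\lambda_a$ representing all longitudes. Each is coherent, and $|\lambda_a|=O(s(|a|+1))$.

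Let $\lambda=\lambda_a$ be the one which bounds a disc in $X$, and let $D$, $\Sigma$ and $N$ be as in Section~\ref{sec:disc}.

\begin{lem}\label{lem:N}
We have $W\leq N\leq2^{O(t)}$ and $N\leq(tW)^{O(1)}$.
\end{lem}

\begin{proof}
Clearly $W\leq N$. Let $\mu$ be a boundary circle of $A_{e_0}$, and let $z$ be a simplicial cycle of length $O(s)$ homologous to $\lambda_0$. The equation $\partial c-y\mu=z$ has a solution in a rational 2-chain $c$ of $X$ and a number $y$. Since $\mu$ meets $D$ once, it is not a boundary, and so $|y|=|a|$ in every solution. There are at most $4s$ columns coming from faces, each of norm $\sqrt3$. Cramer's rule and Hadamard's inequality give $|a|=O(s\,3^{2s})$. Now Lemma~\ref{lem:size} gives $N\leq2^{O(t)}$.

Next let $D_0$ be a disc of weight $W$ bounded by a longitude. We may assume that each arc of $\partial D_0$ in a triangle meets each arc of a given normal curve at most once. Intersecting with $\lambda_0$ gives $|a|=O(sW)$, so $|\lambda|=O(s^2W)$. Likewise $\partial D_0$ meets $\lambda$ at most $W|\lambda|$ times. It can therefore be isotoped to $\lambda$ across at most $W|\lambda|$ bigons and one annulus, each containing any given vertex at most once. Sliding the boundary of a disc over a vertex adds one intersection with each interior edge at that vertex. So $\lambda$ bounds a disc of weight $(sW)^{O(1)}$. The weight of $D$ is no larger, and $N$ is $O(s)$ times that weight.
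\end{proof}

\begin{thm}[Bounding edges to unknot]\label{thm:main}
Let $M$ be a compact orientable $3$-manifold triangulated with $t$ tetrahedra, and let $K$ be a knot in the 1-skeleton, disjoint from $\partial M$, which bounds an embedded disc. Then $K$ can be taken to a triangle by $2^{O(t)}$ elementary moves, in such a way that every intermediate polygon has $O(t^2)$ edges.

More precisely, every polygon has $O(t\log(tW))$ edges. If each vertex of $M$ lies in at most $\delta$ tetrahedra, then every polygon has at most $C_\delta\log(tW)$ edges in any one tetrahedron, where $C_\delta$ depends only on $\delta$.
\end{thm}

\begin{proof}
Straighten $D$, with boundary $\lambda$, so that each normal triangle is flat and each quadrilateral consists of two flat triangles. Subdivide $D$ barycentrically twice, and take the closed stars of its original vertices as the vertex tiles. A collection with one tile from each family then has $O(s)$ triangles in all.

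For each edge $pp'$ of $\partial D$, attach the triangle with corners $p,p',\pi(p)$. If $\pi(p)\neq\pi(p')$, also attach the triangle with corners $p',\pi(p),\pi(p')$. Call this triangle or pair of triangles the \emph{flap} on $pp'$.

The flaps form an embedded annulus. Over a vertex $v$ of $K$, they form the cone from $v$ on an embedded arc. Over an edge $e$, a flap lies in a tetrahedron containing $e$. It lies between the two planes spanned by the opposite edge and $\pi(p)$ or $\pi(p')$, and it meets those planes only in the rulings at $p$ and $p'$. Since $\pi$ is strictly monotone there, distinct flaps over $e$ meet only along common rulings. Thus $D$ and the flaps form an embedded disc $\widehat D$ with boundary $K$. It has $O(N)$ flat triangles, each in a tetrahedron of $M$.

By Theorems~\ref{thm:stacked} and~\ref{thm:shelling}, applied to $D_+$, there are discs $Y_1\subset\dots\subset Y_m=D$, each obtained from the last by adding one tile. The set $\partial Y_k\setminus\partial D$ is covered by $O(\log N)$ tiles from each family. So it consists of $O(s\log N)$ edges, which we call \emph{inner edges}.

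Let $\sigma$ be the spiral $\lambda\cap A_{e_0}$. Let $\widehat Y_k$ be $Y_k$ together with the flaps on the edges of $Y_k\cap\sigma$. This is a disc, because $\pi$ is injective on $\sigma$. Its boundary consists of
\begin{itemize}
\item the inner edges;
\item some of the $O(s)$ edges of $\lambda\setminus\sigma$;
\item two rulings and one straight segment of $e_0$ for each arc of $Y_k\cap\sigma$.
\end{itemize}
Each end of an arc of $Y_k\cap\sigma$ is an end of an inner edge or of $\sigma$. So, after the vertices inside the straight segments of $e_0$ are erased, $\partial\widehat Y_k$ has $O(s\log N)$ edges.

Let $\widehat Y_0$ be a single triangle of $Y_1$, and let $\widehat Y_{m+1}=\widehat D$. Consecutive discs in this sequence differ by $O(s)$ triangles. By Lemma~\ref{lem:extend}, these can be added one at a time so that the union is always a disc. If we keep the unneeded vertices on $e_0$ erased, each addition changes the boundary by $O(1)$ elementary moves, and every boundary has $O(s\log N)$ edges. Run backwards, this sequence takes $K$ to a triangle in $O(N+t)$ moves. Lemma~\ref{lem:N} gives the stated bounds.

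Finally, suppose each vertex of $M$ lies in at most $\delta$ tetrahedra. Then the following are bounded in terms of $\delta$: the number of triangles in a tile, the number of families meeting a tetrahedron or meeting $A_{e_0}$, and the number of flaps on $\lambda\setminus\sigma$ meeting a tetrahedron. The same count, made in one tetrahedron, proves the last assertion.
\end{proof}

\begin{cor}[Fixed obstacles]
Suppose also that $K$ bounds a disc disjoint from a subcomplex $L$ of $M$. Then $K$ can be taken to a triangle by elementary moves in $M\setminus L$, through polygons with $O(t^2)$ edges.
\end{cor}

\begin{proof}
Remove an open regular neighborhood of $L$ in the second barycentric subdivision, and apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Bounding the number of moves from below}
The exponential bounds of \cite{HL} and \cite{Suh} are optimal up to the constant in the exponent.

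\begin{thm}\label{thm:lower}
There is a constant $c>0$ with the following property. For every $n\geq1$, some triangulation of $S^3$ with $O(n)$ tetrahedra has an unknot in its 1-skeleton which needs at least $2^n/c-1$ elementary moves to reach a triangle.
\end{thm}

\begin{proof}
Fix a triangulation $\mathcal P$ of the torus $\mathbb T=\mathbb R^2/\mathbb Z^2$ containing a $(0,1)$-curve, and let $\Phi(x,y)=(2x+y,x+y)$. Fix a triangulation of $\mathbb T\times I$ whose ends are full subcomplexes, triangulated by $\mathcal P$ and $\Phi(\mathcal P)$. Glue its images under $1,\Phi,\dots,\Phi^n$ end to end, and follow them by the same pieces in reverse. This triangulates a thickened torus with $\mathcal P$ at both ends. Attach fixed triangulated solid tori, with meridian $(1,0)$ at the first end and $(0,1)$ at the second. The result is $S^3$.

Let $K$ be the $(0,1)$-curve at the first end. It bounds the union of a vertical annulus and a meridian disc of the second solid torus. In the model $\mathbb T\times I$, fix a polygon of class $(1,0)$ transverse to the 2-skeleton, and let $c$ be its number of edges. Its copy $J$ in the image under $\Phi^n$ has class $\Phi^n(1,0)$, whose first coordinate is at least $2^n$. So $|\operatorname{lk}(K,J)|\geq2^n$.

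Given a sequence of moves, perturb $J$ into general position with respect to all the polygons and triangles involved. Each triangle meets $J$ at most $c$ times. So each move changes the linking number by at most $c$, and the final triangle has linking number at most $c$ in absolute value.
\end{proof}

\subsection{Bounding the number of crossings}
Take an unknot diagram with $n\geq1$ crossings. Divide each of its edges in three, and join it by an edge to a large enclosing triangle. Line each complementary face with a collar of triangles, and fill the rest of the face with a zigzag. This gives a plane triangulation with $O(n)$ triangles and bounded vertex degrees. By F\'ary's theorem we may draw it with straight edges.

Let $M\subset\mathbb R^3$ be its product with $[0,3]$, cut into prisms at heights $1$ and $2$. Triangulate $M$ by coning each vertical rectangle, and then each prism, from its center. The diagram is the projection of a knot $K$ in the 1-skeleton, which stays at height $1$ except that each overpass climbs along diagonals to height $2$. Let $W$ be the least weight of a spanning disc in the exterior of this $K$, as defined above.

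\begin{thm}\label{thm:crossings}
The diagram can be made trivial by Reidemeister moves so that every intermediate diagram has $O(n\log^2(nW))$ crossings.
\end{thm}

\begin{proof}
Here $t=O(n)$ and $\delta=O(1)$, and the projection of a tetrahedron meets the projections of only $O(1)$ others. The polygons of Theorem~\ref{thm:main} have $O(\log(nW))$ edges in each tetrahedron. Each elementary move can be carried out by sliding one vertex inside a tetrahedron. As in the proof of Reidemeister's theorem, a small perturbation of the resulting isotopy projects to a sequence of Reidemeister moves. Two straight edges cross at most once in projection, and only if the projections of their tetrahedra meet. There are $O(n)$ such pairs of tetrahedra, and the bound follows.
\end{proof}

\begin{rmk}
For diagrams whose spanning discs are all exponentially large, Theorem~\ref{thm:crossings} is weaker than Dynnikov's bound. We do not know whether the $O(t^2)$ of Theorem~\ref{thm:main} can be lowered to $O(t)$. If the factor $\log(tW)$ in its last assertion could be removed, then every unknot diagram could be untangled with $O(n)$ crossings.
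\end{rmk}

\end{document}
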